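\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}[1]{\textnormal{#1}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Pa}{\mathrm{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sz}{{}^2\g{B}_2}

\begin{document}

\title[Sporadic groups and their unlabelled prime graphs]{A short proof of the recognition theorem for the unlabelled prime graphs of the sporadic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Popiel proved that eight of the sporadic simple groups are determined, among all finite groups, by the isomorphism types of their prime graphs, and that each of the other eighteen shares the isomorphism type of its prime graph with infinitely many groups.
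We give a much shorter proof, which treats the eight groups simultaneously.
Its main ingredient is a lemma on ordinary characters, which implies that a group with one of the eight graphs has no prime divisor confined to its Fitting subgroup.
The eighteen infinite families are built from deleted permutation modules and tensor powers of natural modules, and are verified by hand.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, ``group'' means ``finite group''.

The vertices of the {\em prime graph}, or {\em Gruenberg--Kegel graph}, $\Gamma(G)$ of a group $G$ are the primes dividing $|G|$. Two of them are adjacent when their product is the order of an element of $G$.
One calls $G$ {\em recognisable} by its prime graph if $\Gamma(H)=\Gamma(G)$ implies $H\cong G$, and {\em recognisable by the isomorphism type} of its prime graph if the same conclusion already follows from an isomorphism $\Gamma(H)\cong\Gamma(G)$ of unlabelled graphs.
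In either setting, $G$ is {\em unrecognisable} if infinitely many groups $H$ satisfy the hypothesis.

Cameron and Maslova \cite{CM} survey both problems.
For the sporadic groups, the labelled problem was settled in a series of papers that includes \cite{Hagie,Zav,Kon,LP1}.
Much less is known about the unlabelled problem.
Zavarnitsine \cite{Zav} gave a positive answer for $\g{J}_4$, Cameron and Maslova \cite{CM} for ${}^2\g{G}_2(27)$ and $\g{E}_8(2)$, and Chen, Maslova, and Zinov'eva \cite{CMZ} for ${}^2\g{E}_6(2)$ and seven further groups $\g{E}_8(q)$.
The complete answer for the sporadic groups is the following theorem of Lee and Popiel \cite{LP}.

\begin{theorem}\label{thm1}
Let $G$ be a sporadic simple group. If $G$ is one of
\begin{equation}\label{eight}
\mathbb{B},\; \g{Fi}_{23},\; \g{Fi}_{24}',\; \g{J}_4,\; \g{Ly},\; \mathbb{M},\; \g{O'N},\; \g{Th},
\end{equation}
then every group $H$ with $\Gamma(H)\cong\Gamma(G)$ is isomorphic to $G$.
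Otherwise, $\Gamma(H)\cong\Gamma(G)$ holds for infinitely many pairwise non-isomorphic groups $H$.
\end{theorem}

The proof in \cite{LP} takes the groups \eqref{eight} one at a time. For each of them it eliminates the possible non-abelian composition factors $S$ of $H$, often by inspecting ordinary or Brauer character tables.
Much of that work concerns primes that divide $|H|$ but not $|S|$.
Our purpose is to give a simpler proof, in which a single lemma (Lemma~\ref{lem:key}) removes all such primes from the Fitting subgroup of $H$.
After this, counting vertices and looking at cliques leaves only three pairs $(S,G)$, each of which has a short argument.
For the other eighteen groups we use two constructions that can be checked by hand, and quote no earlier unrecognisability results.

\begin{remark}\label{rem:credit}
We share with \cite{LP} the starting point, namely the Gruenberg--Kegel Theorem and the list of simple groups whose prime graphs have at least three components.
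We also share the last step: once $\Gamma(H)=\Gamma(G)$ is known, we quote the earlier solution of the labelled problem.
Outside the quoted results, our argument needs no machine computation and no table of character values.
The idea of using $\Sz(2^7)$, its automorphism group, and $\Sz(2^{19})$ in Section~\ref{s:unrec} comes from \cite{LP}, where twisted tensor products are examined by computer.
The examples given there for $\g{HN}$ and $\g{Co}_1$ are close to ours.
\end{remark}

\section{Preliminaries}\label{s:prelim}

We write $\pi(G)$ for the vertex set of $\Gamma(G)$, $s(G)$ for its number of connected components, and $\pi_1(G)$ for the component containing $2$.
The Fitting subgroup of $G$ is $F(G)$.
If $X$ is a section of $G$, then $\Gamma(X)$ is a subgraph of $\Gamma(G)$.
The complete graph and the path on $n$ vertices are $\K_n$ and $\Pa_n$.
The disjoint union of graphs $A$ and $B$ is $A+B$, and $A\vee B$ is obtained from it by joining every vertex of $A$ to every vertex of $B$.
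A {\em cover} of a graph is a set of vertices meeting every edge.

Element orders, subgroups, and outer automorphism groups of individual simple groups are taken from the Atlas \cite{Atlas}, whose notation for extensions we follow.
For the corresponding standard facts about the groups of Lie type, see \cite{Wilson}.
We use Zsigmondy's theorem \cite{Zsig} in the following form: if $q\geq2$, $d\geq3$, and $(q,d)\neq(2,6)$, then $q$ has multiplicative order $d$ modulo some prime.
Modules are finite-dimensional.

We quote five further results.
The first is \cite[Theorem~A]{Williams}, combined with the fact that the prime graphs of Frobenius and $2$-Frobenius groups have two components \cite{GR}.

\begin{theorem}[Gruenberg--Kegel]\label{thm:GK}
If $s(H)\geq3$, then $S\trianglelefteq H/F(H)\leq\g{Aut}(S)$ for a non-abelian simple group $S$ with $s(S)\geq s(H)$, and every prime dividing $|H|/|S|$ lies in $\pi_1(H)$.
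\end{theorem}

The second is due to Williams \cite{Williams} and Kondrat'ev \cite{Kon0}. The corrected list is displayed in the introduction of \cite{MPS}.

\begin{theorem}\label{thm:list}
The simple groups $S$ with $s(S)=3$ are
\begin{itemize}
\item $\g{Alt}_p$ with $p\geq7$ and $p-2$ prime, and $\g{P}\Omega_{2p}^-(3)$ with $p=2^m+1\geq3$ prime;
\item $\g{PSL}_2(q)$ with $q\geq4$, $\g{G}_2(3^f)$, $\g{F}_4(2^f)$, and, for odd $f\geq3$, ${}^2\g{G}_2(3^f)$ and ${}^2\g{F}_4(2^f)$;
\item $\g{PSU}_6(2)$, $\g{E}_7(2)$, $\g{E}_7(3)$, $\g{M}_{11}$, $\g{M}_{23}$, $\g{M}_{24}$, $\g{J}_3$, $\g{HS}$, $\g{Suz}$, $\g{Co}_2$, $\g{Th}$, $\g{Fi}_{23}$, $\mathbb{B}$.
\end{itemize}
Those with $s(S)\geq4$ are $\Sz(2^f)$ with $f\geq3$ odd, $\g{E}_8(q)$, $\g{PSL}_3(4)$, ${}^2\g{E}_6(2)$, $\g{M}_{22}$, $\g{J}_1$, $\g{O'N}$, $\g{Ly}$, $\g{Fi}_{24}'$, $\g{J}_4$, and $\mathbb{M}$.
\end{theorem}

The third is proved in \cite{Zav} for $\g{J}_4$, in \cite{LP1} for $\mathbb{B}$ and $\mathbb{M}$, and in \cite{Kon} for the other five groups.

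\begin{theorem}\label{thm:labelled}
If $G$ appears in \eqref{eight} and $\Gamma(H)=\Gamma(G)$ as labelled graphs, then $H\cong G$.
\end{theorem}

The fourth consists of two cases of \cite[Theorem~1.3]{GT}. That theorem is applied to prime graphs in a similar way in \cite{MPS}.

\begin{theorem}[Guralnick--Tiep]\label{thm:GT}
If $(X,r)=(\g{F}_4(2),2)$ or $(\Omega_7(3),3)$, then each element of $X$ fixes a non-zero vector in each non-zero $\F_rX$-module.
\end{theorem}

The last is the self-centralising case of the theory of blocks with cyclic defect groups \cite{Brauer,Dade}; see also \cite{Herzog}.

\begin{theorem}[Brauer--Dade]\label{thm:BD}
Let $P\neq1$ be a cyclic Sylow subgroup of odd order in a group $X$, and suppose that $C_X(x)=P$ for all $x\in P\setminus\{1\}$.
On $P\setminus\{1\}$, every irreducible complex character of $X$ agrees with one of the constants $0,1,-1$, or with $\pm\omega$, where $\omega$ is the sum of an $N_X(P)$-orbit of non-trivial linear characters of $P$.
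\end{theorem}

We now prove the lemma on which the recognition argument rests.
The method is in the tradition of Brauer's work \cite{Brauer} on characters of small degree.

\begin{lemma}\label{lem:key}
Let $\chi$ be an irreducible complex character of a non-abelian simple group $S$.
Call an odd isolated vertex $p$ of $\Gamma(S)$ {\em $\chi$-free} if a Sylow $p$-subgroup $P$ is cyclic and the restriction $\chi_P$ has no trivial constituent.
\begin{itemize}
\item[(i)] If $p$ is $\chi$-free, then $\chi(1)<|P|$.
\item[(ii)] At most one prime is $\chi$-free.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be $\chi$-free.
Since $p$ is isolated and $P$ is abelian, $C_S(x)=P$ for all $x\in P\setminus\{1\}$.
Thus distinct conjugates of $P$ meet trivially, and $N_S(P)=P{:}E$, where $E$ is cyclic and acts semiregularly on the non-trivial linear characters of $P$.
In particular, $e:=|E|$ divides $|P|-1$.
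Let $\rho$ be the regular character of $P$.
By Theorem~\ref{thm:BD}, $\chi_P$ differs from one of $0$, $\pm1_P$, $\pm\omega$ by a scalar multiple of $\rho$.
The scalar is determined by the absence of a trivial constituent, and only two of the resulting functions are characters:
\[
\text{(a)}\quad \chi_P=\rho-1_P,\quad \chi(1)=|P|-1; \qquad\qquad
\text{(b)}\quad \chi_P=\omega,\quad \chi(1)=e.
\]
This proves (i).

In case (a), $\chi(1)$ is even.
In case (b), a generator of $E$ permutes the $e$ one-dimensional eigenspaces of $P$ cyclically, so its determinant is $(-1)^{e-1}$.
As $S$ is perfect, $\chi(1)=e$ is odd, and hence $2e\leq|P|-1$.
The $p$-elements other than the identity therefore contribute
\[
\frac{1}{|N_S(P)|}\sum_{1\neq x\in P}|\omega(x)|^2=\frac{e|P|-e^2}{e|P|}=1-\frac{e}{|P|}>\frac12
\]
to the inner product $[\chi,\chi]=1$.
So at most one prime is in case (b).
At most one prime is in case (a), since there $\chi(1)+1$ is a power of $p$.
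The parity of $\chi(1)$ prevents the two cases from occurring together, and (ii) follows.
\end{proof}

The next lemma is standard. Part (ii) underlies the well-known \cite[Lemma~1]{Mazurov}.

\begin{lemma}\label{lem:fix}
Let $r$ be a prime and $V$ a non-zero $\F_rX$-module.
\begin{itemize}
\item[(i)] If $X$ is non-cyclic of order $\ell^2$ for a prime $\ell\neq r$, then some element of order $\ell$ fixes a non-zero vector.
\item[(ii)] If $X=A{:}C$ is a Frobenius group with abelian kernel $A$ of order prime to $r$, then $[V,A]$ is a free $\F_rC$-module. In particular, $C$ fixes a non-zero vector if $A$ acts non-trivially.
\end{itemize}
\end{lemma}

\begin{proof}
We may extend scalars to the algebraic closure.
In (i), $X$ has a common eigenvector, on which it cannot act faithfully.
In (ii), $[V,A]$ is the direct sum of the eigenspaces of the non-trivial linear characters of $A$, and $C$ permutes these semiregularly.
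\end{proof}

\section{Proof of Theorem~\ref{thm1} --- The unrecognisable groups}\label{s:unrec}

Let a group $L$ act on a non-trivial abelian group $V$, and consider an element of $V{:}L$ whose order is a product of two distinct primes.
The cyclic group that it generates lies in $V$, meets $V$ trivially, or meets $V$ in a subgroup of prime order.
Hence $\Gamma(V{:}L)$ is obtained from $\Gamma(L)$ by adding the complete graph on $\pi(V)$, and joining $r\in\pi(V)$ to $\ell\neq r$ whenever an element of order $\ell$ in $L$ fixes an element of order $r$ in $V$.
This graph is unchanged when $V$ is replaced by a direct power of itself (cf.\ \cite{CM}).
So for each sporadic group $G$ outside \eqref{eight}, it is enough to find one such group with $\Gamma(V{:}L)\cong\Gamma(G)$.

\subsection{The nine cases with $s(G)=2$}
Let $L$ be a transitive permutation group of prime degree $p$. Since a $p$-cycle generates its own centraliser, $p$ is isolated in $\Gamma(L)$.
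For a prime $r\neq p$, let $V_r\leq\F_r^p$ be the module of vectors with coordinate sum zero.
A $p$-cycle fixes only the constant vectors of $\F_r^p$, so it fixes no non-zero vector of $V_r$.
An element of any other prime order has at least two cycles, so its fixed space in $\F_r^p$ meets the hyperplane $V_r$ non-trivially.
Thus, for a non-empty finite set $R$ of primes other than $p$ and $V=\prod_{r\in R}V_r$,
\[
\Gamma(V{:}L)\cong\K_1+(\K_{|R|}\vee\Lambda),
\]
where $\Lambda$ is $\Gamma(L)$ with the vertices in $R\cup\{p\}$ deleted.

We take $L=\g{Alt}_5$, $\g{Alt}_7$, $\g{Alt}_{13}$, or $\g{M}_{23}$ in its natural action.
The graph $\Gamma(\g{Alt}_5)$ has no edges, and $\Gamma(\g{Alt}_7)$ has the single edge $\{2,3\}$.
The edges of $\Gamma(\g{Alt}_{13})$ form the clique $\{2,3,5,7\}$, and those of $\Gamma(\g{M}_{23})$ form the path $7,2,3,5$.
In each of these last two graphs, $11$ is isolated.
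Table~\ref{tab:two} now gives a suitable choice of $L$ and $R$ for each $G$.

\begin{table}[ht]
\small
\begin{tabular}{llll}
\toprule
$G$ & $\Gamma(G)$ without its isolated vertex & $L$ & $R$\\
\midrule
$\g{M}_{12}$ & $\K_1\vee2\K_1$ & $\g{Alt}_5$ & $\{7\}$\\
$\g{J}_2$ & $\K_2\vee\K_1$ & $\g{Alt}_5$ & $\{2,7\}$\\
$\g{He}$ & $\K_2\vee2\K_1$ & $\g{Alt}_5$ & $\{7,11\}$\\
$\g{McL}$ & $\K_1\vee(\K_2+\K_1)$ & $\g{Alt}_7$ & $\{11\}$\\
$\g{HN}$ & $\K_1\vee(\K_3+\K_1)$ & $\g{Alt}_{13}$ & $\{2\}$\\
$\g{Ru}$ & $\K_1\vee(\K_2+2\K_1)$ & $\g{M}_{23}$ & $\{2\}$\\
$\g{Co}_3$, $\g{Fi}_{22}$ & $\K_1\vee(\Pa_3+\K_1)$ & $\g{M}_{23}$ & $\{5\}$\\
$\g{Co}_1$ & $\K_2\vee(\K_2+2\K_1)$ & $\g{M}_{23}$ & $\{2,13\}$\\
\bottomrule
\end{tabular}
\smallskip
\caption{Examples from deleted permutation modules.}\label{tab:two}
\end{table}

\subsection{The cases $G=\g{M}_{11}$, $\g{HS}$, $\g{J}_3$, $\g{M}_{22}$, and $\g{J}_1$}\label{ss:natural}
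Let $q$ be even, let $L=\g{SL}_2(q)$ or $\Sz(q)$, and let $W$ be the natural module, of dimension $2$ or $4$ over $\F_q$.
The components of $\Gamma(L)$ are cliques. They are $\{2\}$ and the sets of prime divisors of the orders of the cyclic maximal tori, which are $q\pm1$ in the first case, and $q-1$ and $q\pm\sqrt{2q}+1$ in the second.

An element of odd prime order $\ell$ has eigenvalues $\zeta^{\pm1}$ in the first case, for some $\zeta$ of order~$\ell$.
In the second case, with $q=2^{2m+1}$, its eigenvalues are
\begin{equation}\label{eigen}
\zeta^{\pm2^m},\ \zeta^{\pm(2^m+1)}\quad\text{if }\ell\mid q-1,
\qquad\qquad
\zeta^{\pm1},\ \zeta^{\pm q}\quad\text{if }\ell\mid q^2+1.
\end{equation}
The first list describes the diagonal subgroup in \cite{Suzuki}. The second holds because the eigenvalues are permuted by $\zeta\mapsto\zeta^q$.
Since $2^m+1$ is prime to $q-1$, no eigenvalue equals $1$.
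Thus $\Gamma(W{:}L)=\Gamma(L)$, and Table~\ref{tab:natural} gives the required examples.

\begin{table}[ht]
\small
\begin{tabular}{llll}
\toprule
$G$ & $\Gamma(G)$ & $L$ & Orders of the tori, factorised\\
\midrule
$\g{M}_{11}$ & $\K_2+2\K_1$ & $\g{SL}_2(2^4)$ & $3\cdot5$,\quad $17$\\
$\g{HS}$, $\g{J}_3$ & $\K_3+2\K_1$ & $\g{SL}_2(2^8)$ & $3\cdot5\cdot17$,\quad $257$\\
$\g{M}_{22}$ & $\K_2+3\K_1$ & $\Sz(2^7)$ & $5\cdot29$,\quad $113$,\quad $127$\\
$\g{J}_1$ & $\K_3+3\K_1$ & $\Sz(2^{19})$ & $5\cdot229\cdot457$,\quad $524287$,\quad $525313$\\
\bottomrule
\end{tabular}
\smallskip
\caption{Examples from natural modules.}\label{tab:natural}
\end{table}

\subsection{The cases $G=\g{M}_{23}$, $\g{Co}_2$, $\g{M}_{24}$, and $\g{Suz}$}
Here $\Gamma(G)$ has two isolated vertices.
Its remaining component is $\Pa_4$ for $\g{M}_{23}$, is $\K_1\vee(\K_2+\K_1)$ for $\g{Co}_2$, and is $\K_2\vee2\K_1$ for $\g{M}_{24}$ and $\g{Suz}$.

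Let $q=2^7$ and $L=\g{Aut}(\Sz(q))=\Sz(q){:}7$.
Every element of order $7$ in $L$ is conjugate to a field automorphism, whose centraliser in $\Sz(q)$ is $\Sz(2)\cong5{:}4$.
So $\Gamma(L)$ consists of the path $2,7,5,29$ and the isolated vertices $113$ and $127$.
For $k\in\{1,3,7\}$, the group $L$ acts semilinearly on the tensor power $V=W^{\otimes k}$, formed over $\F_q$.
We must decide which of $5$, $29$, $113$, and $127$ become adjacent to $2$ in $\Gamma(V{:}L)$.

By \eqref{eigen}, the eigenvalues on $V$ of an element of order $\ell$ are $\zeta^{8a+9b}$ if $\ell=127$, and $\zeta^{a+bq}$ if $\ell\in\{5,29,113\}$.
Here $(a,b)$ runs over the pairs of integers with $a+b$ odd and $|a|+|b|\leq k$.
Since $0<|8a+9b|\leq63$, elements of order $127$ fix no non-zero vector.
For the other three primes, $q^2\equiv-1\pmod\ell$.
If $\ell$ divides $a+bq$, then it divides $a^2+b^2$, so $\ell\leq k^2$.
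Conversely, if $\ell=a^2+b^2$, then $\ell$ divides one of $a\pm bq$.
As $5=1^2+2^2$ and $29=2^2+5^2$, we gain no edge for $k=1$, only $\{2,5\}$ for $k=3$, and exactly $\{2,5\}$ and $\{2,29\}$ for $k=7$.
These are the three required graphs, in the order listed.

\section{Proof of Theorem~\ref{thm1} --- The recognisable groups}\label{s:rec}

Let $G$ be one of the groups \eqref{eight}.
Table~\ref{tab:eight} describes $\Gamma(G)$, with the edge $\{p,q\}$ recorded as the number $pq$.

\begin{table}[ht]
\small
\begin{tabular}{lccll}
\toprule
$G$ & $|\pi(G)|$ & $s(G)$ & Edges & Isolated vertices\\
\midrule
$\g{O'N}$ & $7$ & $4$ & $6,10,14,15$ & $11,19,31$\\
$\g{Th}$ & $7$ & $3$ & those of $\g{O'N}$, and $21,39$ & $19,31$\\
$\g{Ly}$ & $8$ & $4$ & those of $\g{O'N}$, and $21,22,33$ & $31,37,67$\\
$\g{Fi}_{23}$ & $8$ & $3$ & those of $\g{Th}$, and $22,26,35$ & $17,23$\\
$\g{Fi}_{24}'$ & $9$ & $4$ & those of $\g{Fi}_{23}$, and $33$ & $17,23,29$\\
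$\g{J}_4$ & $10$ & $6$ & those of $\g{Ly}$, and $35$ & $23,29,31,37,43$\\
$\mathbb{B}$ & $11$ & $3$ & those of $\g{Fi}_{24}'$, and $34,38,46,55$ & $31,47$\\
$\mathbb{M}$ & $15$ & $4$ & those of $\mathbb{B}$, and $51,57,62,69,87,93,94,95,119$ & $41,59,71$\\
\bottomrule
\end{tabular}
\smallskip
\caption{The prime graphs of the groups \eqref{eight}.}\label{tab:eight}
\end{table}

We read off four properties.
\begin{itemize}
\item[(P1)] $\Gamma(G)$ has at least two isolated vertices, and exactly one larger component.
\item[(P2)] The five largest primes in $\pi(G)$ are pairwise non-adjacent, so $\pi(G)$ is not a union of four cliques.
\item[(P3)] If $s(G)=3$, then $\{2,3,5\}$ is a cover, so $\Gamma(G)$ has no subgraph $\K_5$ or $\K_4+\K_2$. Moreover, at most two vertices have degree $5$ or more.
\item[(P4)] If $G=\g{Th}$ or $\g{Ly}$, then $\{2,3\}$ is a cover, so $\Gamma(G)$ has no subgraph $\K_4$.
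\end{itemize}

Fix a group $H$ with $\Gamma(H)\cong\Gamma(G)$.
Put $F=F(H)$ and $\overline H=H/F$, and let $S$ be the socle of $\overline H$, as in Theorem~\ref{thm:GK}.
It suffices to prove that $S\cong G$.
Indeed, $\Gamma(G)$ is then a subgraph of $\Gamma(H)$ with the same numbers of vertices and edges, so $\Gamma(H)=\Gamma(G)$ and Theorem~\ref{thm:labelled} applies.

\begin{lemma}\label{lem:red}
The following hold.
\begin{itemize}
\item[(i)] Every isolated vertex of $\Gamma(H)$ is an isolated vertex of $\Gamma(S)$.
\item[(ii)] For each $r\in\pi(F)$, there is a faithful $\F_rS$-module $V$ such that $r$ is adjacent in $\Gamma(H)$ to a prime $\ell\neq r$ whenever some element of order $\ell$ in $S$ fixes a non-zero vector of $V$.
\item[(iii)] $\pi(F)\subseteq\pi(S)$. Hence every prime in $\Delta:=\pi(H)\setminus\pi(S)$ divides $|\overline H:S|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) An isolated vertex either equals $2$ or lies outside $\pi_1(H)$. In both cases it divides $|S|$, and $\Gamma(S)$ is a subgraph of $\Gamma(H)$.

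(ii) Let $V$ consist of the elements of order dividing $r$ in $Z(F)$. This is a non-zero $\F_r\overline H$-module.
If $x\in S$ has order $\ell$ and fixes $v\in V\setminus\{1\}$, then an $\ell$-element of $H$ mapping to $x$ commutes with $v$, so $r$ and $\ell$ are adjacent.
Taking $\ell\neq r$ isolated in $\Gamma(H)$, we see that $S$ acts non-trivially, and so faithfully.

(iii) Suppose that $r\in\pi(F)\setminus\pi(S)$.
Then $2$ and $r$ are distinct vertices of $\pi_1(H)$, so the isolated vertices of $\Gamma(H)$ are odd and different from $r$.
Let $p$ be any one of them.
By (ii), no element of order $p$ in $S$ fixes a non-zero vector of $V$.
By Lemma~\ref{lem:fix}(i), a Sylow $p$-subgroup of $S$ has no non-cyclic subgroup of order $p^2$, so it is cyclic.
As $r$ does not divide $|S|$, the Brauer character of $V$ is an ordinary character, and $p$ is $\chi$-free for each of its irreducible constituents $\chi$.
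There are at least two choices of $p$, contrary to Lemma~\ref{lem:key}(ii).
\end{proof}

\subsection{Reduction to three cases}
We go through the infinite families in Theorem~\ref{thm:list}.
Note that $s(S)=3$ forces $s(G)=3$, so that (P3) applies.

\smallskip
{\em The groups $\g{PSL}_2(q)$, $\g{G}_2(q)$, and $\Sz(q)$.}
In the first two families, $\pi(S)$ is a union of three cliques.
For $\g{PSL}_2(q)$ these come from the characteristic and the two cyclic maximal tori.
For $\g{G}_2(q)$ they come from the subgroup $\g{SL}_2(q)\circ\g{SL}_2(q)$ and the cyclic tori of orders $q^2\pm q+1$.
Since $\g{Out}(S)$ is abelian, $\Delta$ is also a clique, contrary to (P2).
If $S=\Sz(q)$, then $\overline H=S{:}\langle\sigma\rangle$ for a field automorphism $\sigma$, which centralises an involution of $\Sz(2)$.
Thus $\Delta\cup\{2\}$ is a clique, and the three tori of Section~\ref{ss:natural} account for all other vertices. This again contradicts (P2).

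\smallskip
{\em The groups $\g{E}_8(q)$, $\g{P}\Omega^-_{2p}(3)$ with $p\geq17$, and $\g{Alt}_p$ with $p\geq19$.}
Zsigmondy's theorem gives $14$ distinct prime divisors of $|\g{E}_8(q)|$, one for each
\[
d\in\{3,4,5,7,8,9,10,12,14,15,18,20,24,30\},
\]
and none of them divides $q(q^2-1)$.
For $\g{P}\Omega^-_{2p}(3)$, it gives $15$ primes greater than $3$, one for each $d=4,6,\ldots,32$.
In both cases $|\pi(S)|>15$, which is impossible.
The graph $\Gamma(\g{Alt}_p)$ contains the clique $\{2,3,5,7,11\}$, contrary to (P3).

\smallskip
{\em The groups $\g{F}_4(q)$ with $q\geq4$, and ${}^2\g{F}_4(q)$.}
The group $\g{F}_4(q)$, $q$ even, contains $\g{SL}_2(q)\times\g{Sp}_6(q)$.
The order of the first factor has at least three prime divisors. The order of the second has these and at least three more, by Zsigmondy's theorem with $d=3,4,6$.
So three vertices have degree at least $5$, contrary to (P3).

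The group ${}^2\g{F}_4(q)$ contains $\Sz(q)\times\Sz(q)$ and $\g{SU}_3(q)$ \cite{Malle}.
The former makes $\pi(\Sz(q))$ a clique of size at least $4$.
The latter has an element of order $q^2-q+1$. This number is prime to $|\Sz(q)|$, exceeds $3$, and is divisible by $3$ but not by $9$.
Hence $\Gamma(S)$ contains $\K_4+\K_2$, contrary to (P3).

\smallskip
{\em The groups ${}^2\g{G}_2(q)$ with $q=3^f>27$.}
Put $Q_\pm(q)=q\pm\sqrt{3q}+1$, so that $Q_+(q)Q_-(q)=q^2-q+1$.
The components of $\Gamma(S)$ are the sets of prime divisors of $q(q^2-1)$, $Q_+(q)$, and $Q_-(q)$ \cite{Williams}.
By (P1) and Lemma~\ref{lem:red}(i), both $Q_\pm(q)$ are prime powers.

If $3\nmid f$, then $7$ divides $q^2-q+1$, an observation also used in \cite{LP}.
Writing $q=3u^2$, we obtain $7^k=3u^2\pm3u+1$ for some $k\geq1$ and some choice of sign.
As $u$ is a power of $3$, the order of $7$ modulo $3u$ is $u$.
So $k\geq u$ and $7^u\leq3u^2+3u+1$, which is false for $u\geq3$.

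Therefore $q=q_0^3$ with $q_0\geq27$. The subgroup $\g{PSL}_2(q)$ of $S$ has elements of orders
\[
\frac{q+1}{2}=2\cdot\frac{q_0+1}{4}\cdot Q_+(q_0)\cdot Q_-(q_0)
\qquad\text{and}\qquad
\frac{q-1}{2}=\frac{q_0-1}{2}\cdot(q_0^2+q_0+1).
\]
The six factors displayed are pairwise coprime and greater than $1$.
So $\Gamma(S)$ contains $\K_4+\K_2$, contrary to (P3).

\smallskip
{\em The remaining groups.}
We are left with the individually named groups of Theorem~\ref{thm:list}, together with $\g{Alt}_7$, $\g{Alt}_{13}$, $\g{P}\Omega_6^-(3)$, $\g{P}\Omega_{10}^-(3)$, $\g{F}_4(2)$, and ${}^2\g{G}_2(27)$.
For each of them, $\g{Out}(S)$ is a $\{2,3\}$-group and $6$ divides $|S|$.
So $\Delta$ is empty, and
\[
|\pi(S)|=|\pi(G)|\in\{7,8,9,10,11,15\}.
\]
The values of $|\pi(S)|$ for $\g{P}\Omega_{10}^-(3)$, ${}^2\g{E}_6(2)$, $\g{E}_7(2)$, and $\g{E}_7(3)$ are $7$, $8$, $12$, and $14$, respectively.
Every other remaining group outside \eqref{eight} has $|\pi(S)|\leq6$.
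The graph $\Gamma({}^2\g{E}_6(2))$ contains the clique $\{2,3,5,7\}$.
The graph $\Gamma(\g{P}\Omega_{10}^-(3))$ contains the clique $\{2,3,5,13\}$, because an orthogonal decomposition of type $\g{O}_6^+\perp\g{O}_4^-$ yields a section $\g{PSL}_4(3)\times\g{Alt}_6$.
Using (P4), Table~\ref{tab:eight}, and the inequality $s(S)\geq s(G)$, we conclude that either $S\cong G$ or
\[
(S,G)=(\g{Ly},\g{Fi}_{23}),\quad({}^2\g{E}_6(2),\g{Fi}_{23}),\quad\text{or}\quad(\g{O'N},\g{Th}).
\]

In each of these three cases, $\Gamma(S)$ has three isolated vertices, exactly two of which remain isolated in $\Gamma(H)$.
Call an edge of $\Gamma(H)$ {\em new} if it is not an edge of $\Gamma(S)$.
If $\overline H=S$, then every new edge contains a prime in $\pi(F)$.
By Lemmas~\ref{lem:fix} and~\ref{lem:red}(ii), a prime $r\in\pi(F)$ is adjacent to a prime $\ell\neq r$ whenever
\begin{itemize}
\item[$(*)$] $S$ has a non-cyclic subgroup of order $\ell^2$, or a Frobenius subgroup with complement of order $\ell$ and abelian kernel of order prime to $r$.
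\end{itemize}

\subsection{The case $(S,G)=(\g{Ly},\g{Fi}_{23})$}
Here $\overline H=S$, and there are exactly two new edges.
Since $\Gamma(H)$ contains $\K_4$, some edge avoids both $2$ and $3$. This edge is new by (P4), so $\pi(F)$ contains a prime $r\geq5$.
The group $S$ has non-cyclic subgroups of orders $4$, $9$, and $25$, and Frobenius subgroups $2^3{:}7<\g{G}_2(5)$ and $67{:}11$.
If $r\in\{31,37,67\}$, then $(*)$ joins $r$ to $2$, $3$, and $5$.
If $r\in\{5,7,11\}$, then $(*)$ joins $r$ to the other two of these primes, and a further new edge contains one of $31$, $37$, and $67$.
Either way there are three new edges, a contradiction.

\subsection{The case $(S,G)=({}^2\g{E}_6(2),\g{Fi}_{23})$}
The isolated vertices of $\Gamma(S)$ are $13$, $17$, and $19$.
We obtain a contradiction by showing that neither $13$ nor $17$ is isolated in $\Gamma(H)$.
For the subgroups used here, see \cite{Atlas,Wilson2E6}.

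If $\overline H\neq S$, then $\overline H$ contains a group $S.2$ or $S.3$.
The first contains $\g{F}_4(2)\times2$, and the second contains ${}^3\g{D}_4(2)\times3$ and $\Omega_{10}^-(2)\times3$.
So $2$ or $3$ is adjacent to both $13$ and $17$.

Otherwise $F\neq1$, since $s(H)\neq s(S)$.
It suffices to show that any $r\in\pi(F)$ is equal or adjacent to each of $13$ and $17$.
For $r=2$, this follows from Theorem~\ref{thm:GT} applied to $\g{F}_4(2)<S$.
For odd $r$, we apply $(*)$ to the Frobenius group $2^8{:}17$ in the parabolic subgroup $2^{8+16}{:}\Omega_8^-(2)$, which deals with $17$.
For $13$, we use the subgroup $\Omega_7(3)<\g{Fi}_{22}<S$. We apply Theorem~\ref{thm:GT} to it if $r=3$, and $(*)$ to its Frobenius subgroup $3^3{:}13$ if $r>3$.

\subsection{The case $(S,G)=(\g{O'N},\g{Th})$}
Two of $11$, $19$, and $31$ are isolated in $\Gamma(H)$.
As $S.2$ contains $\g{J}_1\times2$, and hence elements of orders $22$ and $38$, we have $\overline H=S$.
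There are exactly two new edges.
The vertex $2$ has degree $3$ in $\Gamma(S)$ and at most $4$ in $\Gamma(H)$, so one new edge avoids $2$, and $\pi(F)$ contains an odd prime $r$.
The group $S$ has non-cyclic subgroups of orders $4$ and $9$. Its subgroups $\g{J}_1$ and $\g{PSL}_2(31)$ supply Frobenius subgroups
\[
19{:}3,\qquad 31{:}3,\qquad 11{:}5,\qquad 31{:}5.
\]
If $r>5$, then $(*)$ makes $\{2,3,5,r\}$ a clique, contrary to (P4).
Thus $r\in\{3,5\}$.

Let $V$ be as in Lemma~\ref{lem:red}(ii).
One of the two displayed groups with complement of order $r$ has a kernel $A$ whose order is isolated in $\Gamma(H)$.
Then $V=[V,A]$, so $V$ is free over the complement by Lemma~\ref{lem:fix}(ii).
All subgroups of order $r$ in $S$ are conjugate, and the Sylow $r$-subgroups of $\g{J}_1$ have order $r$.
Hence $V$ is projective as an $\F_r\g{J}_1$-module, and its Brauer character agrees on $r$-regular elements with an ordinary character of $\g{J}_1$.
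Let $\chi$ be an irreducible constituent of this character.

Some $p\in\{11,19\}$ is isolated in $\Gamma(H)$, so elements of order $p$ fix no non-zero vector of $V$.
Thus $p$ is $\chi$-free for $\g{J}_1$. In particular $\chi$ is non-trivial, and $\chi(1)<19$ by Lemma~\ref{lem:key}(i).
But the least degree of a non-trivial irreducible character of $\g{J}_1$ is $56$.
This contradiction shows that $S\cong G$, and completes the proof of Theorem~\ref{thm1}. \qed

\end{document}
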